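\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\de}{{\rm d}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\loc}{{\rm loc}}

\title[Fractional dislocations and strain-gradient plasticity]{From fractional dislocation energies to strain-gradient plasticity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

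\begin{document}

\begin{abstract}
Almi, Caponi, Friedrich, and Solombrino proved that a planar model of edge dislocations, regularized by a Riesz potential of vanishing order and finite horizon, $\Gamma$-converges to the strain-gradient functional of Garroni, Leoni, and Ponsiglione. We give a short proof of their result, under the same hypotheses and in all three energy regimes. The cell formula follows from one pointwise estimate and one integration by parts. Recovery sequences are obtained by placing dislocations independently at random: the mean produces the elastic energy and the variance produces the self-energy.
\end{abstract}

\maketitle

\section{Introduction}

Plastic flow in crystals is carried by dislocations, and it is natural to ask which continuum energies are generated by a large number of them. In a planar semi-discrete description, edge dislocations at the points $x_i$ with Burgers vectors $\xi_i$ are encoded by the condition
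\begin{equation}\label{e:curl}
\Curl\beta=\sum_i\xi_i\delta_{x_i}
\end{equation}
on the strain $\beta$. Such a field has infinite quadratic energy, so the model must be regularized. One possibility is to remove a small disc around each $x_i$, see~\cite{CL,DGP}. In that setting, Garroni, Leoni, and Ponsiglione~\cite{GLP} obtained as a $\Gamma$-limit the strain-gradient energy
\begin{equation}\label{e:GLP}
\frac12\int_\Omega\C\beta:\beta\,\de x+\int_\Omega\varphi\Big(\frac{\de\mu}{\de|\mu|}\Big)\de|\mu|,\qquad \mu=\Curl\beta,
\end{equation}
with $\varphi$ convex and $1$-homogeneous. Later works removed their separation assumption~\cite{Gi} and treated nonlinear elasticity~\cite{KM,MSZ}. Another possibility is to mollify the right-hand side of~\eqref{e:curl}, see~\cite{CGO}.

Almi, Caponi, Friedrich, and Solombrino~\cite{ACFS} leave~\eqref{e:curl} unchanged and evaluate the energy on $\I^\alpha_\rho\beta$, where $\I^\alpha_\rho$ is the Riesz potential of order $\alpha$ and horizon $\rho$ that underlies the nonlocal gradients of~\cite{BCM,CKS}. Their main theorem states that, with about $1/\alpha$ well-separated dislocations, the $\Gamma$-limit as $\alpha\to0$ is again~\eqref{e:GLP}. They also identify the limits for fewer and for more dislocations.

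This paper gives a simpler proof of these theorems. Most of the work in~\cite{ACFS} lies in the cell formula and in the upper bound, and we treat both differently.

For the cell formula, \cite{ACFS} introduces a second minimum problem, identifies it with the first by inverting $\I^\alpha_\rho$, modifies its minimizer on a well-chosen dyadic annulus, and compares $\I^\alpha_\rho$ with the classical Riesz potential. We use instead that $\I^\alpha_\rho$ is a superposition of averages over discs. It follows at once that, near the origin, $\I^\alpha_\rho$ multiplies the field of a single dislocation by $|x|^\alpha$, up to an error of order $\alpha$. One integration by parts then shows that this field is almost optimal.

For the upper bound, \cite{ACFS} uses the discrete approximations of~\cite{GLP}, cuts off the field of each dislocation, corrects the resulting error in the curl, glues the construction over a partition, and concludes with a density result from~\cite{GLP}. We choose the dislocations independently at random and add their fields, without cutting them off. Since the energy is quadratic, its expectation is the energy of the mean field plus a sum of variances. These give the two terms of~\eqref{e:GLP}. The passage to general $\mu$ is a short application of the Hahn--Banach theorem. The same construction serves in all three regimes.

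Several ingredients are borrowed. Once the cell formula is known, our proofs of compactness and of the lower bound follow~\cite{ACFS,GLP}. The choice of competitor in the cell problem is that of~\cite{ACFS}, and estimating a gradient corrector through the outer traction of the singular field is in the spirit of~\cite{CL}. The sampling argument is a form of Maurey's empirical method~\cite{Pi}, and averaging an energy over independent points is classical in potential theory. Truncation of test functions for measures in $H^{-1}$ is familiar from~\cite{BrBr}. Apart from textbook facts, the only result we quote is the Korn inequality for incompatible fields from~\cite{GLP}, which~\cite{ACFS} also quotes. No statement of~\cite{ACFS} is used.

\paragraph*{\bf Outlook}
The lower bound below relies on the separation of the dislocations, and the upper bound relies on the energy being quadratic. We do not address the fractional model without these two assumptions.

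\paragraph*{\bf Plan of the paper}
Section~\ref{s:prel} fixes notation and describes the kernel. Section~\ref{s:main} contains the model and the three theorems. The cell formula is computed in Section~\ref{s:cell}. Section~\ref{s:crit} treats the critical regime, and Section~\ref{s:other} the other two. The appendix recalls how the field of a single dislocation is constructed.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}
We write $B_r(x)$ for open discs, $B_r\coloneqq B_r(0)$, and $U_\rho\coloneqq\{x:\dist(x,U)<\rho\}$. The symmetric part of $F\in\R^{2\times2}$ is $F^\sym$, and $J$ is the counterclockwise rotation by $\pi/2$. Divergence and curl act on rows, with $\Curl\beta\coloneqq\Div(\beta J)$. Target spaces are omitted when they are clear.

For $U\subset\R^2$ open, $\M(U)$ is the space of finite $\R^2$-valued Radon measures, that is, the dual of $C_0(U)$, and $H^{-s}(U)$ is the dual of $H^s_0(U)$. Since $H^2_0(U)\subset C_0(U)$, finite measures and integrable functions embed continuously in $H^{-2}(U)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

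\begin{proposition}[{Korn inequality, \cite[Theorem~11]{GLP}; see also~\cite{CG}}]\label{p:korn}
Let $U\subset\R^2$ be a bounded, simply connected Lipschitz domain. For every $\beta\in L^1(U;\R^{2\times2})$ with $\beta^\sym\in L^2(U)$ and $\Curl\beta\in\M(U)$ there is a skew-symmetric matrix $S$ such that
\[
\|\beta-S\|_{L^2(U)}\le C(U)\big(\|\beta^\sym\|_{L^2(U)}+|\Curl\beta|(U)\big).
\]
\end{proposition}

The constant is invariant under dilations of $U$. On such a domain, every curl-free field in $L^2$ is the gradient of a function in $H^1$.

\subsection{The Riesz potential with finite horizon}
Fix a smooth nonincreasing function $w\colon[0,\infty)\to[0,1]$, supported in $[0,1)$ and equal to $1$ on $[0,\frac12]$. For $\alpha,\rho\in(0,1)$ set
\[
\I^\alpha_\rho g\coloneqq Q^{1-\alpha}_\rho*g,\qquad
Q^{1-\alpha}_\rho(x)\coloneqq\frac{2-\alpha}{\gamma_\alpha}\int_{|x|}^\infty\frac{w(t/\rho)}{t^{3-\alpha}}\,\de t,\qquad
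\gamma_\alpha\coloneqq\frac{\pi2^\alpha\Gamma(\alpha/2)}{\Gamma(1-\alpha/2)}.
\]
Let $(g)_{x,t}$ be the average of $g$ over $B_t(x)$. By Fubini's theorem,
\begin{equation}\label{e:layer}
\I^\alpha_\rho g(x)=\int_0^\infty(g)_{x,t}\,m'(t)\,\de t,\qquad
m(r)\coloneqq c_\alpha\int_0^r\alpha t^{\alpha-1}w(t/\rho)\,\de t,
\end{equation}
where $c_\alpha\coloneqq\frac{\pi(2-\alpha)}{\alpha\gamma_\alpha}=\frac{\Gamma(2-\alpha/2)}{2^\alpha\Gamma(1+\alpha/2)}=1+O(\alpha)$. The properties of $w$ give
\begin{equation}\label{e:m}
0\le m(r)\le c_\alpha r^\alpha\quad\text{for all }r>0,\qquad m(r)=c_\alpha r^\alpha\quad\text{for }r\le\rho/2.
\end{equation}
The kernel is even, nonnegative, and supported in $B_\rho$. Its mass $m(\rho)$ lies between $c_\alpha(\rho/2)^\alpha$ and $c_\alpha\rho^\alpha$. Hence it is an \emph{approximate identity} when $\alpha\to0$, $\rho\to0$, and $\rho^\alpha\to1$.

Finally, convolution commutes with derivatives. Thus, for $\beta\in L^1(U_\rho)$ and $\mu\in\M(U_\rho)$,
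\begin{equation}\label{e:commute}
\Curl\beta=\mu\ \text{ in }U_\rho\qquad\Longrightarrow\qquad\Curl\I^\alpha_\rho\beta=Q^{1-\alpha}_\rho*\mu\ \text{ in }U.
\end{equation}

\section{Main problem}\label{s:main}

\subsection{The model}
The setting is that of~\cite[Section~3]{ACFS}. The body $\Omega\subset\R^2$ is a bounded, simply connected Lipschitz domain. Burgers vectors belong to the lattice $\mathbb S\coloneqq\mathbb Zb_1+\mathbb Zb_2$, where $b_1,b_2$ are linearly independent unit vectors. The elasticity tensor $\C$ is a self-adjoint linear map on $\R^{2\times2}$ such that $\C F=\C F^\sym$ is symmetric and
\[
\nu_1|F^\sym|^2\le\C F:F\le\nu_2|F^\sym|^2\qquad\text{for all }F,
\]
with $\nu_1,\nu_2>0$. We put $W(F)\coloneqq\frac12\C F:F$ and $E(\beta;U)\coloneqq\int_UW(\beta)\,\de x$.

Fix sequences $\alpha_j,\rho_j\in(0,1)$ and $N_j>0$ with
\begin{equation}\label{e:hyp}
\alpha_j\to0,\qquad\rho_j\to0,\qquad\alpha_j\log\rho_j\to0,\qquad N_j\to\infty,\qquad N_j\rho_j^2\to0.
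\end{equation}
We abbreviate $\I_j\coloneqq\I^{\alpha_j}_{\rho_j}$. By~\eqref{e:hyp}, its kernel $Q_j$ is an approximate identity.

A pair $(\mu,\beta)\in\M(\R^2)\times L^1_\loc(\R^2;\R^{2\times2})$ is \emph{admissible at step $j$} if $\Curl\beta=\mu$ in $\Omega_{\rho_j}$ and $\mu$ is a finite, possibly empty, sum
\[
\mu=\sum_{i=1}^M\xi_i\delta_{x_i},\qquad\xi_i\in\mathbb S\setminus\{0\},\qquad B_{\rho_j}(x_i)\subset\Omega,\qquad|x_i-x_k|\ge2\rho_j\ \text{ for }i\ne k.
\]
The rescaled energy is
\[
\F_j(\mu,\beta)\coloneqq\Lambda_j^{-2}E(\I_j\beta;\Omega)
\]
for admissible pairs, and $+\infty$ otherwise. The strain scale $\Lambda_j$ depends on the regime, as in the following table. The last two columns define constants used in the proofs.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
\text{regime}&\text{assumption}&\Lambda_j&\kappa\coloneqq\lim N_j/\Lambda_j&\lambda\coloneqq\lim N_j/(2\alpha_j\Lambda_j^2)\\\hline
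\text{critical}&N_j=1/(2\alpha_j)&1/(2\alpha_j)&1&1\\
\text{subcritical}&\alpha_jN_j\to0&\sqrt{N_j/(2\alpha_j)}&0&1\\
\text{supercritical}&\alpha_jN_j\to\infty&N_j&1&0
\end{array}
\]

The self-energy of a Burgers vector $\xi\in\R^2$ is defined by the cell problem
\begin{align}
\Psi(\xi,\alpha,\rho)&\coloneqq\inf\big\{E(\I^\alpha_\rho\beta;B_\rho):\ \beta\in L^1(B_{2\rho}),\ \Curl\beta=\xi\delta_0\text{ in }B_{2\rho}\big\},\label{e:Psi}\\
\psi(\xi)&\coloneqq\lim_{\alpha\to0}2\alpha\Psi(\xi,\alpha,\rho).\label{e:psi}
\end{align}
Proposition~\ref{p:cell} shows that the limit exists, does not depend on $\rho$, and is a positive definite quadratic form. As $\mathbb S$ is discrete, this implies
\begin{equation}\label{e:coerc}
\psi(\xi)\ge c\,(1+|\xi|)\qquad\text{for }\xi\in\mathbb S\setminus\{0\}.
\end{equation}
The relaxed density and the plastic energy are
\begin{equation}\label{e:phi}
\varphi(\xi)\coloneqq\inf\Big\{\sum_ka_k\psi(\xi_k):\ \xi=\sum_ka_k\xi_k,\ a_k\ge0,\ \xi_k\in\mathbb S\Big\},\qquad
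\Phi(\mu)\coloneqq\int_\Omega\varphi\Big(\frac{\de\mu}{\de|\mu|}\Big)\de|\mu|,
\end{equation}
where the sums are finite. Directly from the definition, $\varphi$ is finite, convex, and positively $1$-homogeneous, with $\varphi\le\psi$ on $\mathbb S$ and $\varphi\ge c|\cdot|$. By Reshetnyak's theorem~\cite[Theorem~2.38]{AFP}, $\Phi$ is lower semicontinuous under weak$^*$ convergence in $\M(\Omega)$.

\subsection{Main results}
The following are Theorems~3.4--3.6 of~\cite{ACFS}. In the first two, the limit functional on $\M(\Omega)\times L^2(\Omega;\R^{2\times2})$ is
\[
\F(\mu,\beta)\coloneqq
\begin{cases}
E(\beta;\Omega)+\Phi(\mu)&\text{if }\Curl\beta=\kappa\mu\text{ in }\Omega,\\
+\infty&\text{otherwise},
\end{cases}
\]
and the relevant convergence, for skew-symmetric matrices $S_j$, is
\begin{equation}\label{e:conv}
\frac{\mu_j}{N_j}\xrightharpoonup{*}\mu\quad\text{in }\M(\Omega),\qquad
\frac{\I_j\beta_j-S_j}{\Lambda_j}\rightharpoonup\beta\quad\text{in }L^2(\Omega).
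\end{equation}

\begin{theorem}[Critical regime]\label{t:crit}
Assume~\eqref{e:hyp} and $N_j=\Lambda_j=\frac1{2\alpha_j}$, so that $\kappa=1$.
\begin{itemize}
\item[(i)] {\bf Compactness.} If $\sup_j\F_j(\mu_j,\beta_j)<\infty$, then~\eqref{e:conv} holds along a subsequence, for suitable skew-symmetric $S_j$ and some $(\mu,\beta)$ with $\Curl\beta=\mu$. In particular, $\mu\in H^{-1}(\Omega)$.
\item[(ii)] {\bf $\Gamma$-liminf inequality.} If~\eqref{e:conv} holds, then $\liminf_j\F_j(\mu_j,\beta_j)\ge\F(\mu,\beta)$.
\item[(iii)] {\bf $\Gamma$-limsup inequality.} If $\mu\in\M(\Omega)$, $\beta\in L^2(\Omega)$, and $\Curl\beta=\mu$, then there are admissible pairs $(\mu_j,\beta_j)$ that satisfy~\eqref{e:conv} with $S_j=0$ and $\limsup_j\F_j(\mu_j,\beta_j)\le\F(\mu,\beta)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Subcritical regime]\label{t:sub}
Assume~\eqref{e:hyp}, $\alpha_jN_j\to0$, and $\Lambda_j^2=N_j/(2\alpha_j)$, so that $\kappa=0$. Then statements {\rm(i)--(iii)} of Theorem~\ref{t:crit} hold with $\Curl\beta=0$ in place of $\Curl\beta=\mu$, and without the conclusion $\mu\in H^{-1}(\Omega)$.
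\end{theorem}

\begin{theorem}[Supercritical regime]\label{t:super}
Assume~\eqref{e:hyp}, $\alpha_jN_j\to\infty$, and $\Lambda_j=N_j$. Consider the convergence
\begin{equation}\label{e:convsuper}
N_j^{-1}\I_j\beta_j^\sym\rightharpoonup\beta\quad\text{in }L^2(\Omega;\R^{2\times2}_\sym).
\end{equation}
\begin{itemize}
\item[(i)] If $\sup_j\F_j(\mu_j,\beta_j)<\infty$, then~\eqref{e:convsuper} holds along a subsequence for some $\beta$.
\item[(ii)] If~\eqref{e:convsuper} holds, then $\liminf_j\F_j(\mu_j,\beta_j)\ge E(\beta;\Omega)$.
\item[(iii)] For every $\beta\in L^2(\Omega;\R^{2\times2}_\sym)$ there are admissible pairs that satisfy~\eqref{e:convsuper} and $\limsup_j\F_j(\mu_j,\beta_j)\le E(\beta;\Omega)$.
\end{itemize}
\end{theorem}

\section{Cell formula for the self-energy}\label{s:cell}

Throughout this section $0<\alpha\le\frac12$ and $0<\rho<1$. Constants are independent of $\alpha$, $\rho$, and $\xi$.

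\subsection{Asymptotic cell formula}
Let $\eta_\xi$ be the classical field of a single dislocation (see~\cite{BBS}, or Appendix~\ref{s:app} for a proof of its existence). It is linear in $\xi$, smooth away from the origin, and homogeneous of degree $-1$, and it solves
\begin{equation}\label{e:eta}
\Curl\eta_\xi=\xi\delta_0,\qquad\Div\C\eta_\xi=0\qquad\text{in }\R^2.
\end{equation}
In particular, $|\eta_\xi(x)|\le C|\xi||x|^{-1}$ and $|\nabla\eta_\xi(x)|\le C|\xi||x|^{-2}$. We set
\[
\hat\eta_\xi\coloneqq\I^\alpha_\rho\eta_\xi,\qquad\psi_0(\xi)\coloneqq\int_{\partial B_1}W(\eta_\xi)\,\de\mathcal H^1.
\]

\begin{proposition}\label{p:cell}
The quadratic form $\psi_0$ is positive definite, and
\begin{gather}
\big|2\alpha\Psi(\xi,\alpha,\rho)-\rho^{2\alpha}\psi_0(\xi)\big|\le C\alpha\,\rho^{2\alpha}\psi_0(\xi),\label{e:cell}\\
2\alpha E(\hat\eta_\xi;B_R)\le(1+C\alpha)R^{2\alpha}\psi_0(\xi)\qquad\text{for every }R>0.\label{e:single}
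\end{gather}
In particular, the limit in~\eqref{e:psi} exists and $\psi=\psi_0$.
\end{proposition}

This follows from two lemmas, which are proved in the next two subsections.

\begin{lemma}\label{l:point}
For all $x\ne0$,
\[
\big|\hat\eta_\xi(x)-m(|x|/2)\,\eta_\xi(x)\big|\le C\alpha|\xi||x|^{\alpha-1},\qquad\text{and hence}\qquad|\hat\eta_\xi(x)|\le C|\xi||x|^{\alpha-1}.
\]
\end{lemma}

\begin{lemma}\label{l:min}
We have $0\le E(\hat\eta_\xi;B_\rho)-\Psi(\xi,\alpha,\rho)\le C\rho^{2\alpha}|\xi|^2$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:cell}]
If $\psi_0(\xi)=0$, then $\eta_\xi=\omega J$ for a scalar function $\omega$, and $\nabla\omega=-\Curl\eta_\xi=0$ away from the origin. Being constant and homogeneous of degree $-1$, $\omega$ vanishes, so $\xi=0$. Thus $\psi_0(\xi)\ge c|\xi|^2$.

Put $\vartheta(r)\coloneqq r^{-\alpha}m(r/2)$. By~\eqref{e:m}, $0\le\vartheta(r)\le c_\alpha2^{-\alpha}=1+O(\alpha)$, and $\vartheta(r)=c_\alpha2^{-\alpha}$ for $r\le\rho$. For $r>0$ and $e\in\partial B_1$, Lemma~\ref{l:point} gives
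\[
W(\hat\eta_\xi(re))=r^{2\alpha-2}\big(\vartheta(r)^2\,W(\eta_\xi(e))+O(\alpha|\xi|^2)\big).
\]
Integrate in polar coordinates, using $2\alpha\int_0^Rr^{2\alpha-1}\de r=R^{2\alpha}$. This yields~\eqref{e:single}, and also $2\alpha E(\hat\eta_\xi;B_\rho)=(1+O(\alpha))\rho^{2\alpha}\psi_0(\xi)$. Now~\eqref{e:cell} follows from Lemma~\ref{l:min}.
\end{proof}

\subsection{Proof of Lemma~\ref{l:point}}
Let $r\coloneqq|x|$. If $t\le r/2$, the gradient bound gives $|(\eta_\xi)_{x,t}-\eta_\xi(x)|\le C|\xi|t/r^2$. If $t\ge r/2$, then $B_t(x)\subset B_{3t}$, and so $|(\eta_\xi)_{x,t}|\le C|\xi|/t$. Since $0\le m'(t)\le C\alpha t^{\alpha-1}$, formula~\eqref{e:layer} gives
\[
\big|\hat\eta_\xi(x)-m(r/2)\eta_\xi(x)\big|\le C\alpha|\xi|\Big(\frac1{r^2}\int_0^{r/2}t^\alpha\,\de t+\int_{r/2}^\infty t^{\alpha-2}\,\de t\Big)\le C\alpha|\xi|r^{\alpha-1}.
\]
The second bound follows from~\eqref{e:m}.\qed

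\subsection{Proof of Lemma~\ref{l:min}}
The first inequality holds because $\eta_\xi$ competes in~\eqref{e:Psi}. Let $\beta$ be any competitor of finite energy, and put $h\coloneqq\I^\alpha_\rho\beta-\hat\eta_\xi\in L^1(B_\rho)$. Then $\Curl h=0$ by~\eqref{e:commute}, and $h^\sym\in L^2(B_\rho)$ by Lemma~\ref{l:point}. By the Korn and Poincar\'e inequalities, $h=S+\nabla v$ with $S$ skew-symmetric and
\[
\|\nabla v\|_{L^2(B_\rho)}+\rho^{-1}\|v\|_{L^2(B_\rho)}\le C\,E(h;B_\rho)^{1/2}.
\]
Take $\chi\in C_c^\infty(B_\rho;[0,1])$ with $\chi=1$ on $B_{\rho/2}$ and $|\nabla\chi|\le C/\rho$. The field $\C\hat\eta_\xi=\I^\alpha_\rho(\C\eta_\xi)$ is symmetric and, by~\eqref{e:eta}, divergence-free. It is therefore orthogonal in $L^2(B_\rho)$ to $S$ and to $\nabla(\chi v)$. Lemma~\ref{l:point} bounds its $L^2$ norm on $B_\rho\setminus B_{\rho/2}$ by $C\rho^\alpha|\xi|$, so
\begin{align*}
\Big|\int_{B_\rho}\C\hat\eta_\xi:h\,\de x\Big|&=\Big|\int_{B_\rho\setminus B_{\rho/2}}\C\hat\eta_\xi:\nabla\big((1-\chi)v\big)\,\de x\Big|\\
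&\le C\rho^\alpha|\xi|\,E(h;B_\rho)^{1/2}\le E(h;B_\rho)+C\rho^{2\alpha}|\xi|^2.
\end{align*}
Expanding the square, we obtain $E(\hat\eta_\xi+h;B_\rho)\ge E(\hat\eta_\xi;B_\rho)-C\rho^{2\alpha}|\xi|^2$.\qed

\section{The critical regime}\label{s:crit}

In this regime $N_j=\Lambda_j$ and $\kappa=\lambda=1$. We keep the symbols distinct so that the arguments can be reused in Section~\ref{s:other}. The proofs of (i) and (ii) use only~\eqref{e:hyp}, $\Lambda_j^2=N_j/(2\alpha_j)$, and $N_j/\Lambda_j\to\kappa$. Estimates are meant for large $j$, with constants independent of $j$, and we write $\hat\beta_j\coloneqq\I_j\beta_j$.

\begin{proof}[Proof of Theorem~\ref{t:crit}(i)]
Write $\mu_j=\sum_{i=1}^{M_j}\xi_{i,j}\delta_{x_{i,j}}$, and let $U_j\subset\Omega$ be the union of the disjoint discs $B_{\rho_j}(x_{i,j})$. The disc $B_{2\rho_j}(x_{i,j})$ lies in $\Omega_{\rho_j}$ and contains no other dislocation. Hence $\beta_j(x_{i,j}+\cdot\,)$ competes in~\eqref{e:Psi}, and~\eqref{e:cell} gives
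\begin{equation}\label{e:lower}
\F_j(\mu_j,\beta_j)\ge E(\hat\beta_j/\Lambda_j;\Omega\setminus U_j)+\frac{\theta_j}{N_j}\sum_{i=1}^{M_j}\psi(\xi_{i,j}),\qquad\theta_j\coloneqq(1-C\alpha_j)\rho_j^{2\alpha_j}\to1.
\end{equation}
By~\eqref{e:coerc} and the energy bound,
\begin{equation}\label{e:mass}
M_j+|\mu_j|(\Omega)\le CN_j.
\end{equation}
By~\eqref{e:commute}, $\Curl\hat\beta_j=Q_j*\mu_j$ has mass at most $CN_j\le C\Lambda_j$. Moreover, $\|\hat\beta_j^\sym\|_{L^2(\Omega)}\le C\Lambda_j$. Proposition~\ref{p:korn} then provides skew-symmetric matrices $S_j$ with
\begin{equation}\label{e:L2}
\|\hat\beta_j-S_j\|_{L^2(\Omega)}\le C\Lambda_j.
\end{equation}
So~\eqref{e:conv} holds along a subsequence. For $\phi\in C_c^\infty(\Omega;\R^2)$ we have $\I_j\phi\to\phi$ uniformly, and therefore
\begin{equation}\label{e:constraint}
\langle\Curl\beta,\phi\rangle=\lim_j\frac{N_j}{\Lambda_j}\int_\Omega\I_j\phi\cdot\de\frac{\mu_j}{N_j}=\kappa\int_\Omega\phi\cdot\de\mu.
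\end{equation}
For $\kappa=1$ this says that $\mu=\Curl\beta\in H^{-1}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}(ii)]
We may pass to a subsequence along which the energies are bounded and converge to their liminf. Then~\eqref{e:lower}, \eqref{e:mass}, and~\eqref{e:constraint} hold. Since $|U_j|\le CN_j\rho_j^2\to0$, the fields $\mathbf 1_{\Omega\setminus U_j}(\hat\beta_j-S_j)/\Lambda_j$ still converge weakly to $\beta$. Their energy is the first term on the right of~\eqref{e:lower}, because $W$ does not see $S_j$. The second term is at least $\theta_j\Phi(\mu_j/N_j)$, because $\psi\ge\varphi$ on $\mathbb S$. We conclude by the lower semicontinuity of $E(\cdot\,;\Omega)$ and of $\Phi$.
\end{proof}

The upper bound needs two lemmas. For $t\ge0$, let $K_t$ be the convex set of all finite sums
\begin{equation}\label{e:K}
f=\sum_k\xi_kg_k\qquad\text{with}\quad\xi_k\in\mathbb S\setminus\{0\},\quad0\le g_k\in C_c(\Omega),\quad\sum_k\psi(\xi_k)\int_\Omega g_k\,\de x\le t.
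\end{equation}
One should think of $g_k$ as the density of the dislocations with Burgers vector $\xi_k$.

\begin{lemma}[Density]\label{l:dense}
Let $s\in\{1,2\}$, let $\mu\in\M(\Omega)\cap H^{-s}(\Omega)$, and let $t\coloneqq\Phi(\mu)$. Then $\mu$ belongs to the closure of $K_t$ in $H^{-s}(\Omega)$.
\end{lemma}

\begin{proof}
We may assume $\mu\ne0$, so that $t>0$. Suppose that the claim fails. Since $0\in K_t$, the Hahn--Banach theorem and a rescaling give $u\in H^s_0(\Omega;\R^2)$ with
\begin{equation}\label{e:sep}
\int_\Omega u\cdot f\,\de x\le t<\langle\mu,u\rangle\qquad\text{for all }f\in K_t.
\end{equation}
Take $f=t\,\xi g/\psi(\xi)$, with $\xi\in\mathbb S\setminus\{0\}$ and $g\in C_c(\Omega)$ any probability density. We find that, almost everywhere, $u$ takes values in the closed convex set
\[
D\coloneqq\{p\in\R^2:\ p\cdot\xi\le\psi(\xi)\text{ for all }\xi\in\mathbb S\}.
\]
By~\eqref{e:phi}, $p\cdot\xi\le\varphi(\xi)$ for all $p\in D$ and $\xi\in\R^2$. Hence
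\begin{equation}\label{e:weakdual}
\int_\Omega\tilde u\cdot\de\mu\le t\qquad\text{for every }\tilde u\in C_0(\Omega;\R^2)\text{ with values in }D.
\end{equation}
If $s=2$, the choice $\tilde u=u$ contradicts~\eqref{e:sep}.

If $s=1$, take $u_n\in C_c^\infty(\Omega)$ with $u_n\to u$ in $H^1_0(\Omega)$. Let $P$ be the nearest-point projection onto $D$, which is $1$-Lipschitz and fixes $0$. The functions $P\circ u_n$ are bounded in $H^1_0(\Omega)$ and tend to $P\circ u=u$ in $L^2$, so they converge weakly to $u$ in $H^1_0(\Omega)$. They are Lipschitz and compactly supported, so mollification shows that $\langle\mu,P\circ u_n\rangle=\int_\Omega P\circ u_n\cdot\de\mu$. By~\eqref{e:weakdual} we get $\langle\mu,u\rangle\le t$, again contradicting~\eqref{e:sep}.
\end{proof}

For pairs we use the norm $\|(\mu,\beta)\|_*^2\coloneqq\|\mu\|_{H^{-2}(\Omega)}^2+\|\beta\|_{H^{-2}(\Omega)}^2$.

\begin{lemma}[Sampling]\label{l:sample}
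In any of the three regimes, let $f\in K_t$ and $\bar\beta\in L^2(\Omega)$ satisfy $\Curl\bar\beta=\kappa f$. Then there are admissible pairs $(\mu_j,\beta_j)$ with
\[
\big\|(\mu_j/N_j,\hat\beta_j/\Lambda_j)-(f,\bar\beta)\big\|_*\to0,\qquad\limsup_j\F_j(\mu_j,\beta_j)\le E(\bar\beta;\Omega)+\lambda t.
\]
\end{lemma}

\begin{proof}
For a compactly supported vector measure $\nu$, let $\eta*\nu$ be its convolution with the linear map $\xi\mapsto\eta_\xi(x)$, so that $\Curl(\eta*\nu)=\nu$. The field $\bar\beta-\kappa\,\eta*f$ is curl-free and square integrable in $\Omega$. By Sobolev extension, it equals $\nabla v$ in $\Omega$ for some $v\in H^1(\R^2;\R^2)$. Write $f$ as in~\eqref{e:K} and put $g\coloneqq\sum_kg_k$.

{\bf Step 1.} \emph{A random configuration.} Let $r_j\coloneqq\rho_j^{1/2}N_j^{-1/4}$. Since $N_j\rho_j^2\to0$, we have $\rho_j/r_j\to0$ and $N_jr_j^2\to0$. We may therefore assume
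\[
r_j>2\rho_j,\qquad N_jr_j^2\|g\|_\infty\le1,\qquad\rho_j\le\dist(\supp g,\partial\Omega),
\]
and use the pair $(0,0)$ for the finitely many other $j$. Consider those squares
\[
T=r_jz+[0,r_j-2\rho_j]^2,\qquad z\in\mathbb Z^2,
\]
that meet $\Omega$, and let $G_j$ be their union. Their mutual distances are at least $2\rho_j$, and $|\Omega\setminus G_j|\le C\rho_j/r_j\to0$.

Independently in each square, place at most one dislocation. Precisely, let $\nu_T\coloneqq\xi_k\delta_y$ with probability $N_jg_k(y)\,\de y$, for $y\in T$ and each $k$, and let $\nu_T\coloneqq0$ with the remaining probability. This is well defined because $N_j\int_Tg\,\de y\le1$. The pair
\[
\mu_j\coloneqq\sum_T\nu_T,\qquad\beta_j\coloneqq\eta*\mu_j+\Lambda_j\nabla v
\]
is almost surely admissible. In the Hilbert space $H^{-2}(\Omega)\times L^2(\Omega)$ we have
\[
Z_j\coloneqq\Big(\frac{\mu_j}{N_j},\frac{\hat\beta_j}{\Lambda_j}\Big)=(0,\I_j\nabla v)+\sum_TX_T,\qquad X_T\coloneqq\Big(\frac{\nu_T}{N_j},\frac{\I_j(\eta*\nu_T)}{\Lambda_j}\Big),
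\]
where the $X_T$ are independent and, for fixed $j$, bounded.

{\bf Step 2.} \emph{The mean.} We have $\Ex\mu_j=N_jf_j$, where $f_j\coloneqq f\mathbf 1_{G_j}\to f$ in $L^2$. By Young's inequality, $\eta*f_j\to\eta*f$ in $L^2_\loc(\R^2)$. As $Q_j$ is an approximate identity,
\begin{equation}\label{e:mean}
\Ex Z_j=\Big(f_j,\ \I_j\Big(\frac{N_j}{\Lambda_j}\,\eta*f_j+\nabla v\Big)\Big)\to(f,\bar\beta)\qquad\text{strongly in }L^2(\Omega).
\end{equation}

{\bf Step 3.} \emph{The variance.} Let $q$ be a continuous nonnegative quadratic form on our Hilbert space. By independence, the mixed terms have zero mean. Hence, for every fixed vector $a$,
\begin{align}
\Ex\,q(Z_j-a)-q(\Ex Z_j-a)&=\sum_T\Ex\,q(X_T-\Ex X_T)\le\sum_T\Ex\,q(X_T)\notag\\
&\le N_j\sum_k\int_\Omega q\Big(\frac{\xi_k\delta_y}{N_j},\frac{\I_j\eta_{\xi_k}(\cdot-y)}{\Lambda_j}\Big)g_k(y)\,\de y.\label{e:var}
\end{align}
First take $q(\nu,h)=E(h;\Omega)$ and $a=0$. Using~\eqref{e:single} with $R=\operatorname{diam}\Omega$, and then~\eqref{e:K}, we bound~\eqref{e:var} by
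\[
\frac{N_j}{2\alpha_j\Lambda_j^2}(1+C\alpha_j)R^{2\alpha_j}\,t,
\]
which tends to $\lambda t$. Together with~\eqref{e:mean}, this gives
\begin{equation}\label{e:expected}
\limsup_j\Ex\,\F_j(\mu_j,\beta_j)\le E(\bar\beta;\Omega)+\lambda t.
\end{equation}
Next take $q=\|\cdot\|_*^2$ and $a=(f,\bar\beta)$. By Lemma~\ref{l:point}, the fields $\I_j\eta_{\xi_k}(\cdot-y)$ are bounded in $L^1(\Omega)$, hence in $H^{-2}(\Omega)$, uniformly in $j$ and $y\in\Omega$. So~\eqref{e:var} is at most $CN_j(N_j^{-2}+\Lambda_j^{-2})\le C/N_j$. By~\eqref{e:mean}, the variables $Y_j\coloneqq\|Z_j-(f,\bar\beta)\|_*^2$ satisfy $\Ex Y_j\to0$.

{\bf Step 4.} \emph{Choice of an outcome.} Take positive numbers $\varepsilon_j\to0$ with $\Ex Y_j\le\varepsilon_j^2$. A random variable does not exceed its mean with positive probability. Hence some admissible outcome satisfies
\[
\F_j(\mu_j,\beta_j)+Y_j/\varepsilon_j\le\Ex\,\F_j(\mu_j,\beta_j)+\varepsilon_j.
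\]
Both terms on the left are nonnegative, so~\eqref{e:expected} yields the energy bound and $Y_j\le C\varepsilon_j\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}(iii)]
Let $t\coloneqq\Phi(\mu)$. Since $\mu=\Curl\beta\in H^{-1}(\Omega)$, Lemma~\ref{l:dense} gives $f^n\in K_t$ with $f^n\to\mu$ in $H^{-1}(\Omega)$. Let $u^n\in H^1_0(\Omega;\R^2)$ solve $\Delta u^n=f^n-\mu$. Then the fields $\beta^n\coloneqq\beta+\nabla u^nJ^{-1}$ satisfy $\Curl\beta^n=f^n$ and $\beta^n\to\beta$ in $L^2(\Omega)$.

Apply Lemma~\ref{l:sample} to each $(f^n,\beta^n)$. As $\|\cdot\|_*$ is a norm, a diagonal choice $n=n(j)$ produces admissible pairs with
\begin{equation}\label{e:diag}
\big\|(\mu_j/N_j,\hat\beta_j/\Lambda_j)-(\mu,\beta)\big\|_*\to0,\qquad\limsup_j\F_j(\mu_j,\beta_j)\le E(\beta;\Omega)+\Phi(\mu).
\end{equation}
The energies are bounded, so~\eqref{e:mass} and~\eqref{e:L2} apply. By~\eqref{e:L2} and~\eqref{e:diag}, the constant matrices $S_j/\Lambda_j$ are bounded in $H^{-2}(\Omega)$, hence bounded. Thus $(\mu_j/N_j,\hat\beta_j/\Lambda_j)$ is bounded in $\M(\Omega)\times L^2(\Omega)$, and~\eqref{e:diag} implies~\eqref{e:conv} with $S_j=0$.
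\end{proof}

\section{The subcritical and supercritical regimes}\label{s:other}

\subsection{The subcritical regime}

\begin{proof}[Proof of Theorem~\ref{t:sub}]
Statements (i) and (ii) were proved in Section~\ref{s:crit}: now $\kappa=0$, so~\eqref{e:constraint} reads $\Curl\beta=0$.

For (iii), Lemma~\ref{l:dense} with $s=2$ gives $f^n\in K_{\Phi(\mu)}$ with $f^n\to\mu$ in $H^{-2}(\Omega)$. Since $\Curl\beta=0=\kappa f^n$, Lemma~\ref{l:sample} applies to $(f^n,\beta)$. A diagonal choice gives~\eqref{e:diag}, which implies~\eqref{e:conv} with $S_j=0$ exactly as before.
\end{proof}

\subsection{The supercritical regime}

\begin{proof}[Proof of Theorem~\ref{t:super}]
Statements (i) and (ii) follow from the coercivity and the weak lower semicontinuity of $E(\cdot\,;\Omega)$ on $L^2(\Omega;\R^{2\times2}_\sym)$.

For (iii), take $\beta^n\in C_c^\infty(\Omega)$ with $\beta^n\to\beta$ in $L^2(\Omega)$. Splitting the coordinates of $\Curl\beta^n$ in the basis $b_1,b_2$ into positive and negative parts shows that $\Curl\beta^n\in K_{t_n}$ for some $t_n$. Now $\kappa=1$ and $\lambda=0$. Lemma~\ref{l:sample} and a diagonal choice thus give admissible pairs with $\hat\beta_j/N_j\to\beta$ in $H^{-2}(\Omega)$ and $\limsup_j\F_j(\mu_j,\beta_j)\le E(\beta;\Omega)$. The energy bound controls $\hat\beta_j^\sym/N_j$ in $L^2(\Omega)$, and~\eqref{e:convsuper} follows.
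\end{proof}

\appendix

\section{The field of a single dislocation}\label{s:app}

For completeness we recall the standard construction of $\eta_\xi$. For $\zeta\in\R^2\setminus\{0\}$, consider the linear map
\[
\R^{2\times2}\ni F\mapsto\big(FJ\zeta,\ (\C F)\zeta\big)\in\R^2\times\R^2.
\]
If $F$ is in its kernel, then $F=a\otimes\zeta$ for some $a\in\R^2$, and $\C F:F=a\cdot(\C F)\zeta=0$. Hence $(a\otimes\zeta)^\sym=0$, which forces $a=0$. The map is therefore bijective. The preimage $F_\xi(\zeta)$ of $(\xi,0)$ is linear in $\xi$. As a function of $\zeta\neq0$ it is smooth, odd, and homogeneous of degree $-1$, and so it is locally integrable on $\R^2$.

Let $\eta_\xi$ be the tempered distribution whose Fourier transform is $-{\rm i}F_\xi$. It is real and solves~\eqref{e:eta}. The Fourier transform maps distributions on $\R^2$ that are homogeneous of degree $-1$ and smooth away from the origin to distributions of the same kind~\cite[Theorems~7.1.16 and~7.1.18]{Ho}. No nonzero distribution supported at the origin has this homogeneity. Hence $\eta_\xi$ is a locally integrable function with the properties stated in Section~\ref{s:cell}.

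\begin{thebibliography}{99}

\bibitem{ACFS} S.~Almi, M.~Caponi, M.~Friedrich, and F.~Solombrino, \emph{A fractional approach to strain-gradient plasticity: beyond core-radius of discrete dislocations}, Math. Ann. {\bf391} (2025), 4063--4115. Numbering refers to arXiv:2406.08023.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BBS} D.~J. Bacon, D.~M. Barnett, and R.~O. Scattergood, \emph{Anisotropic continuum theory of lattice defects}, Prog. Mater. Sci. {\bf23} (1980), 51--262.

\bibitem{BCM} J.~C. Bellido, J.~Cueto, and C.~Mora-Corral, \emph{Non-local gradients in bounded domains motivated by continuum mechanics: fundamental theorem of calculus and embeddings}, Adv. Nonlinear Anal. {\bf12} (2023), 20220316.

\bibitem{BrBr} H.~Brezis and F.~E. Browder, \emph{A property of Sobolev spaces}, Comm. Partial Differential Equations {\bf4} (1979), 1077--1083.

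\bibitem{CL} P.~Cermelli and G.~Leoni, \emph{Renormalized energy and forces on dislocations}, SIAM J. Math. Anal. {\bf37} (2005), 1131--1160.

\bibitem{CG} S.~Conti and A.~Garroni, \emph{Sharp rigidity estimates for incompatible fields as a consequence of the Bourgain Brezis div-curl result}, C. R. Math. Acad. Sci. Paris {\bf359} (2021), 155--160.

\bibitem{CGO} S.~Conti, A.~Garroni, and M.~Ortiz, \emph{The line-tension approximation as the dilute limit of linear-elastic dislocations}, Arch. Ration. Mech. Anal. {\bf218} (2015), 699--755.

\bibitem{CKS} J.~Cueto, C.~Kreisbeck, and H.~Sch\"onberger, \emph{A variational theory for integral functionals involving finite-horizon fractional gradients}, Fract. Calc. Appl. Anal. {\bf26} (2023), 2001--2056.

\bibitem{DGP} L.~De Luca, A.~Garroni, and M.~Ponsiglione, \emph{$\Gamma$-convergence analysis of systems of edge dislocations: the self energy regime}, Arch. Ration. Mech. Anal. {\bf206} (2012), 885--910.

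\bibitem{GLP} A.~Garroni, G.~Leoni, and M.~Ponsiglione, \emph{Gradient theory for plasticity via homogenization of discrete dislocations}, J. Eur. Math. Soc. {\bf12} (2010), 1231--1266.

\bibitem{Gi} J.~Ginster, \emph{Plasticity as the $\Gamma$-limit of a two-dimensional dislocation energy: the critical regime without the assumption of well-separateness}, Arch. Ration. Mech. Anal. {\bf233} (2019), 1253--1288.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{KM} R.~Kupferman and C.~Maor, \emph{From Volterra dislocations to strain-gradient plasticity}, arXiv:2302.02368.

\bibitem{MSZ} S.~M\"uller, L.~Scardia, and C.~I. Zeppieri, \emph{Geometric rigidity for incompatible fields, and an application to strain-gradient plasticity}, Indiana Univ. Math. J. {\bf63} (2014), 1365--1396.

\bibitem{Pi} G.~Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. No.~V, \'Ecole Polytechnique, Palaiseau, 1981.

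\end{thebibliography}

\end{document}
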